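\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\quad}

\begin{document}

\title{A short proof of the error asymptotics of the Crank--Nicolson scheme for equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Liu and Nualart found the strong rate and the asymptotic error of the Crank--Nicolson scheme for differential equations driven by an $m$-dimensional fractional Brownian motion with Hurst parameter $H>\frac12$. The rate is $n^{\frac12-2H}$ for $m>1$. For $m=1$ it is $n^{-\frac12-H}$ with a drift and $n^{-2H}$ without one. We give a short, self-contained proof of their two theorems under the same hypotheses, treating the three cases together. The error is linearized along the exact solution by a pathwise induction, so no regularity estimate for the scheme is needed. The central limit theorem for the L\'evy areas comes from one bound on an operator norm, so no fourth moment is computed. In the case $m=1$ without drift, the limit equation stated in their 2017 preprint lacks a term. We prove the corrected statement and show by an example that the correction is necessary.
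\end{abstract}

\section{Introduction}

Let $(B^1,\dots,B^m)$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(\frac12,1)$, and put $B^0_t=t$ and $B=(B^0,\dots,B^m)$. We consider the equation in $\R^d$
\begin{equation}\label{sde}
X_t=x+\int_0^tV(X_s)\,dB_s=x+\sum_{j=0}^m\int_0^tV_j(X_s)\,dB^j_s,\qquad t\in[0,T].
\end{equation}
We assume throughout that $V\in C^3_b$, that is, $V$ and its derivatives up to order three are continuous and bounded. The integrals are Young integrals. The equation has a unique solution that is H\"older continuous of every order less than $H$; see \cite{Lyons,FV}.

Set $h=T/n$, $t_k=kh$, $I_k=[t_k,t_{k+1}]$ and $\Delta_k=B_{t_{k+1}}-B_{t_k}$. On this grid the Euler scheme converges at the rate $n^{1-2H}$, and a correction of its mean improves the rate; see \cite{HLN16}. The Crank--Nicolson scheme, together with its interpolation, is given by $X^n_0=x$ and
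\begin{equation}\label{cn}
X^n_t=X^n_{t_k}+\tfrac12\big[V(X^n_{t_k})+V(X^n_{t_{k+1}})\big](B_t-B_{t_k}),\qquad t\in I_k.
\end{equation}
At $t=t_{k+1}$ this equation is implicit. Since $V$ is bounded, Brouwer's theorem provides a solution (see also \cite{HHW}), which is unique when $\Delta_k$ is small. Everything below holds for any measurable choice of solutions.

For scalar equations the scheme was analyzed in \cite{NN,Naganuma,AN20,Ueda}, chiefly for $H\le\frac12$. The mean square error of the trapezoidal rule for the fractional L\'evy area was found in \cite{NTU}. For the general equation \eqref{sde}, Hu, Liu and Nualart \cite{HLN} answered two questions.

\medskip\noindent{\bf Question 1:} How fast does $X^n$ approach $X$?

\medskip\noindent The answer distinguishes three cases. Put
\[
\vartheta_n=\begin{cases}
n^{2H-\frac12}&\text{in case (a): } m>1,\\
n^{H+\frac12}&\text{in case (b): } m=1,\ V_0\not\equiv0,\\
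n^{2H}&\text{in case (c): } m=1,\ V_0\equiv0.
\end{cases}
\]

\begin{theorem}\label{thm1}
For every $p\ge1$ there is a constant $K$ such that, for all $n\ge1$,
\[
\sup_{t\in[0,T]}\big(\E|X_t-X^n_t|^p\big)^{1/p}\le K/\vartheta_n.
\]
\end{theorem}

\noindent{\bf Question 2:} What is the limit of the error after multiplication by $\vartheta_n$?

\medskip\noindent Let $\tilde X$ and $\tilde X^n$ be the right-continuous step processes that agree with $X$ and $X^n$ at the grid points. Write $L_if=\partial f\,V_i$ for the derivative of $f$ along $V_i$, and set
\[
\phi_{ji}=\partial V_jV_i-\partial V_iV_j,\qquad
\psi=L_1L_1V_1=\sum_{l,l'=1}^dV_1^lV_1^{l'}\partial_l\partial_{l'}V_1+\partial V_1\,\partial V_1\,V_1 .
\]
The constants $\kappa$ and $\varrho$ below are those of \cite{HLN}; they are defined in \eqref{const}.

\begin{theorem}\label{thm2}
{\rm(i)} In cases {\rm(a)} and {\rm(b)}, $(\vartheta_n(\tilde X-\tilde X^n),B)$ converges in law to $(U,B)$ in the Skorohod space $D([0,T];\R^{d+m+1})$. Here $U_0=0$ and, respectively,
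\begin{align}
dU_t&=\sum_{j=0}^m\partial V_j(X_t)U_t\,dB^j_t+T^{2H-\frac12}\sqrt{\kappa/2}\sum_{1\le i<j\le m}\phi_{ji}(X_t)\,dW^{ij}_t,\label{Ua}\\
dU_t&=\sum_{j=0}^1\partial V_j(X_t)U_t\,dB^j_t+T^{H+\frac12}\sqrt{\varrho/2}\;\phi_{10}(X_t)\,dW_t,\label{Ub}
\end{align}
where $(W^{ij})$ and $W$ are standard Brownian motions independent of $B$.

{\rm(ii)} In case {\rm(c)}, $\sup_{t\le T}|n^{2H}(\tilde X_t-\tilde X^n_t)-U_t|\to0$ in $L^p$ for every $p\ge1$, where $U_0=0$ and
\begin{equation}\label{Uc}
dU_t=\partial V_1(X_t)U_t\,dB^1_t-\frac{T^{2H}}4\,\psi(X_t)\,dB^1_t .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
These are Theorems 1.1 and 1.2 of the 2017 preprint \cite{HLN}, with two changes in (ii). The convergence here is uniform in $t$. Also, the preprint has only the first term of $\psi$ in \eqref{Uc}. Without the term $\partial V_1\partial V_1V_1$ the statement is false, as Section~\ref{example} shows. All our references to \cite{HLN} are to the preprint. We have not compared this formula with the journal version, and we do not treat the degenerate cases added there.
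\end{remark}

The proof in \cite{HLN} starts from H\"older estimates for $X^n$ that are uniform in $n$. It then bounds a Jacobian that depends on $X^n$, proves that this Jacobian converges, and estimates sums of general triple integrals. The central limit theorem is obtained from a fourth moment, computed by splitting a fourfold sum into eight regions. Hong, Huang and Wang \cite{HHW} extended the rate $n^{\frac12-2H}$ to Runge--Kutta methods, again through H\"older estimates for the scheme, and quoting the L\'evy area bounds of \cite{HLN}. Closest to our approach is the work of Aida and Naganuma \cite{AN23} for $\frac13<H\le\frac12$, which follows \cite{LT} and is extended for scalar equations in \cite{Ueda}. They show that the error is the Jacobian times a weighted sum, up to a small remainder. To do so they estimate a family of discrete equations interpolating between $X$ and $X^n$, and the derivatives of that family.

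Two observations allow us to avoid all of this machinery. First, if we linearize along the exact solution, the quadratic terms add up to about $n^{1-H}|X-X^n|^2$. This is negligible against $|X-X^n|$ at the expected rate, because $2H-\frac12>1-H$. An induction on the time step therefore controls the error, and only the Jacobian of $X$ appears. Second, the kernel of a L\'evy area has integral zero over each square $I_k\times I_k$, and the covariance operator of fBm is small on functions with mean zero on each $I_k$. This gives asymptotic normality and independence from $B$ at once.

Several ideas are borrowed. The use of the Jacobian and of L\'evy area sums, and the covariance estimate \eqref{decay}, come from \cite{HLN16,HLN}. The principle that stability of the linearized scheme suffices when the scheme is accurate enough is due to Strang \cite{Strang}. The eigenvalue criterion for normality in the second chaos is classical; see \cite{NP}. Passing to the limit in weighted sums by means of the H\"older regularity of the weight is the idea of \cite{CNP}.

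Section~\ref{prelim} collects the standard tools. Section~\ref{levy} contains the Gaussian estimates and limit theorems. Theorem~\ref{thm1} is proved in Section~\ref{strong} and Theorem~\ref{thm2} in Section~\ref{asym}. The appendix contains a routine bound, the comparison of constants with \cite{HLN}, and the example.

\section{Preliminaries}\label{prelim}

The letter $K$ denotes deterministic constants that do not depend on $n$ or $k$. In case (c) we delete the coordinate $B^0$, so that sums over $j$ reduce to $j=1$. We write $\|f\|_{\alpha,I}$ for the $\alpha$-H\"older seminorm on an interval $I$, and omit $I$ when $I=[0,T]$. Fix exponents
\[
\frac{4H+1}6<\beta<H,\qquad 1-\beta<\gamma<\frac12,\qquad \delta=3\beta-2H-\frac12 .
\]
This is possible because $H>\frac12$, and it gives $\beta>\frac12$ and $\delta>0$.

\subsection{Fractional Brownian motions}

Let $c(u)=H(2H-1)|u|^{2H-2}$. Let $\cC$ be the bounded nonnegative operator on $L^2([0,T])$ with kernel $c(s-u)$. The symbol $\|\cdot\|$ stands for the norm of this space and for the operator norm. For distinct $i,j\ge1$, functions $f,g\in L^2([0,T])$ and bounded kernels $S,S'$, the Wiener integrals satisfy
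\begin{gather}
\E\Big[\int f\,dB^j\int g\,dB^j\Big]=\langle f,\cC g\rangle,\label{iso1}\\
\E\Big[\iint S\,dB^idB^j\iint S'\,dB^idB^j\Big]=\int_{[0,T]^4}S(u,s)S'(u',s')\,c(u-u')\,c(s-s').\label{iso2}
\end{gather}

We use two standard moment bounds; see \cite[Appendix A]{FV} and \cite[Chapter 2]{NP}. By Fernique's theorem, $\exp(K\|B\|_\beta^{1/\beta})$ belongs to every $L^p$, since $1/\beta<2$. Next, let $Z$ be a continuous process with values in the sum of the Wiener chaoses of order at most three. By hypercontractivity and Kolmogorov's criterion, for all $p\ge1$ and $\alpha<\frac12$,
\begin{equation}\label{kolm}
\E|Z_t-Z_s|^2\le A^2|t-s|\ \text{ for all }s,t\quad\Longrightarrow\quad\big(\E\|Z\|_\alpha^p\big)^{1/p}\le K_{p,\alpha}A .
\end{equation}

\begin{lemma}\label{chaos}
Let $F_n$ belong to the second chaos of $B$. Suppose that $\E F_n^2\to v$, and that $\E[F_nN^2]\to0$ uniformly over the variables $N$ of variance one in the first chaos. Then $\E e^{\ii(F_n+G)}\to e^{-v/2}\,\E e^{\ii G}$ for every $G$ in the first chaos.
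\end{lemma}

\begin{proof}
By the spectral theorem, $F_n=\sum_l\lambda_l(N_l^2-1)$ for an orthonormal basis $(N_l)$ of the first chaos that depends on $n$. We have $2\sum_l\lambda_l^2=\E F_n^2$ and $2\lambda_l=\E[F_nN_l^2]$, so $\max_l|\lambda_l|\to0$. Writing $G=\sum_lg_lN_l$, we get
\[
\E e^{\ii(F_n+G)}=\exp\sum_l\Big(-\ii\lambda_l-\tfrac12\log(1-2\ii\lambda_l)-\frac{g_l^2}{2(1-2\ii\lambda_l)}\Big).
\]
The $l$-th term differs from $-\lambda_l^2-g_l^2/2$ by at most $K|\lambda_l|(\lambda_l^2+g_l^2)$, and the claim follows.
\end{proof}

\subsection{Young integrals}

If $\alpha+\alpha'>1$, Young's inequality \cite{Young,FV} states that
\begin{equation}\label{young}
\Big|\int_s^t(f_u-f_s)\,dg_u\Big|\le K\|f\|_{\alpha,[s,t]}\|g\|_{\alpha',[s,t]}(t-s)^{\alpha+\alpha'} .
\end{equation}
These integrals obey the usual chain and product rules. The quantity $[f]_I=|I|^\beta\|f\|_{\beta,I}$ dominates the oscillation of $f$ on $I$, and \eqref{young} gives
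\begin{equation}\label{young2}
\Big[\int f\,dg\Big]_I\le K\big(\inf\nolimits_I|f|+[f]_I\big)[g]_I .
\end{equation}
Let $\Lambda$ and $\Gamma$ be the matrix-valued solutions of the linear equations
\[
d\Lambda_t=\sum_j\partial V_j(X_t)\Lambda_t\,dB^j_t,\qquad d\Gamma_t=-\sum_j\Gamma_t\,\partial V_j(X_t)\,dB^j_t,\qquad\Lambda_0=\Gamma_0=\Id .
\]
The product rule shows that $\Gamma=\Lambda^{-1}$.

From now on, for $b\ge0$ possibly random,
\[
A=O(b)\quad\text{means}\quad|A|\le K\exp\big(K\|B\|_\beta^{1/\beta}\big)\,b .
\]
Thus the implied factor does not depend on $n$ or $k$, and it has moments of all orders. The following bound on the exact solution is well known \cite{HN}. Its short proof is recalled in Section~\ref{routine}.

\begin{lemma}\label{apriori}
The supremum norms and the $\beta$-H\"older seminorms of $X$, $\Lambda$ and $\Gamma$ are $O(1)$.
\end{lemma}

\section{L\'evy area type processes}\label{levy}

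The error of the trapezoidal rule on $I_k$ is the bilinear expression
\[
\tau_k(f,g)=\int_{I_k}f\,dg-\tfrac12(f_{t_k}+f_{t_{k+1}})(g_{t_{k+1}}-g_{t_k}).
\]
It vanishes when $f$ is constant, it is antisymmetric by the product rule, and \eqref{young} gives
\begin{equation}\label{tau}
|\tau_k(f,g)|\le K[f]_{I_k}[g]_{I_k}.
\end{equation}
Put $\xi^{ij}_k=\tau_k(B^i,B^j)$ and $\xi^*_k=-\frac1{12}(\Delta^1_k)^3$. For $1\le i<j\le m$ we have
\begin{equation}\label{xi}
\xi^{ij}_k=\frac12\iint_{I_k\times I_k}\sgn(s-u)\,dB^i_u\,dB^j_s,\qquad
\xi^{0j}_k=\int_{I_k}\Big(s-t_k-\frac h2\Big)dB^j_s .
\end{equation}
The right-hand sides are Wiener integrals. Indeed, the Riemann sums of the Young integrals have bounded kernels that converge almost everywhere, so they converge in $L^2$ by \eqref{iso1} and \eqref{iso2}.

By scaling, $\E[\xi^{ij}_k\xi^{ij}_{k+\ell}]=\frac14h^{4H}q(\ell)$ and $\E[\xi^{0j}_k\xi^{0j}_{k+\ell}]=\frac14h^{2H+2}\tilde q(\ell)$, where
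\begin{align*}
q(\ell)&=\int_{[0,1]^2}\int_{[\ell,\ell+1]^2}\sgn(t-u)\sgn(s-v)\,c(t-s)\,c(u-v)\,ds\,dv\,dt\,du,\\
\tilde q(\ell)&=\int_0^1\int_\ell^{\ell+1}(2t-1)\big(2(s-\ell)-1\big)\,c(t-s)\,ds\,dt .
\end{align*}
The functions $\sgn(t-u)$ and $2t-1$ have integral zero. For $|\ell|\ge2$ we may therefore subtract $c(\ell)^2$ from $c(t-s)c(u-v)$, and $c(\ell)$ from $c(t-s)$. The mean value theorem then gives
\begin{equation}\label{decay}
|q(\ell)|\le K|\ell|^{4H-5},\qquad|\tilde q(\ell)|\le K|\ell|^{2H-3}.
\end{equation}
Since $H<1$, both sequences are summable, and we set
\begin{equation}\label{const}
\kappa=\frac12\sum_{\ell\in\mathbb Z}q(\ell),\qquad\varrho=\frac12\sum_{\ell\in\mathbb Z}\tilde q(\ell).
\end{equation}

Let $\cW$ consist of the symbol $*$ and the pairs $ij$ with $0\le i<j\le m$. In case (c), $\cW=\{*\}$. Let $Z_n=(Z^w_n)_{w\in\cW}$ be the continuous path that starts at $0$, is linear on each $I_k$, and has increments $\vartheta_n\xi^w_k$ there. Define $Z=(Z^w)_{w\in\cW}$ by
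\[
\text{(a) }Z^{ij}=T^{2H-\frac12}\sqrt{\kappa/2}\,W^{ij}\ \ (i\ge1),\qquad
\text{(b) }Z^{01}=T^{H+\frac12}\sqrt{\varrho/2}\,W,\qquad
\text{(c) }Z^*=-\frac{T^{2H}}4B^1,
\]
with all other components equal to zero.

\begin{prop}\label{noise}
For all $\alpha<\frac12$ and $p\ge1$, the sequence $\|Z_n\|_\alpha$ is bounded in $L^p$. In cases {\rm(a)} and {\rm(b)}, the finite dimensional distributions of $Z_n$ converge to those of $Z$, jointly with any finite family of $\sigma(B)$-measurable random variables. In case {\rm(c)}, $\|Z_n-Z\|_\alpha\to0$ in $L^p$.
\end{prop}

The proof rests on one estimate. Let $P$ be the orthogonal projection of $L^2([0,T])$ that replaces a function by its mean on each $I_k$, and let $P^\perp=\Id-P$.

\begin{lemma}\label{key}
We have $\|P^\perp\cC^{1/2}\|^2\le\|P^\perp\cC\|\le Kh^{2H-1}$.
\end{lemma}

\begin{proof}
The first inequality holds because $\|P^\perp\cC^{1/2}\|^2=\|P^\perp\cC P^\perp\|$. For $s\in I_k$, the kernel of $P^\perp\cC$ is
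\[
c(s-u)-\frac1h\int_{I_k}c(s'-u)\,ds' .
\]
If $|s-u|<2h$, both terms are at most $K|s-u|^{2H-2}$. Otherwise their difference is at most $Kh|s-u|^{2H-3}$ in absolute value, by the mean value theorem. So the kernel is dominated by a function of $s-u$ whose integral over $\R$ is $Kh^{2H-1}$. Convolution with such a function has norm at most $Kh^{2H-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
For a step function $a$ on $[0,T]$, let $a_k$ be its mean on $I_k$, with $a_k=0$ unless $0\le k<n$. Then $\int a\,dZ^w_n=\vartheta_n\sum_ka_k\xi^w_k$. The numbers $b_n(\ell)=h\sum_ka_ka_{k+\ell}$ satisfy $|b_n(\ell)|\le\|a\|^2$, and $b_n(\ell)\to\|a\|^2$ for each fixed $\ell$.

\step{Step 1: Second moments.} For $1\le i<j\le m$, dominated convergence gives
\begin{align}
n^{4H-1}\,\E\Big(\sum_ka_k\xi^{ij}_k\Big)^2&=\frac{T^{4H-1}}4\sum_\ell q(\ell)b_n(\ell)\longrightarrow T^{4H-1}\frac\kappa2\|a\|^2,\label{va}\\
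n^{2H+1}\,\E\Big(\sum_ka_k\xi^{0j}_k\Big)^2&=\frac{T^{2H+1}}4\sum_\ell\tilde q(\ell)b_n(\ell)\longrightarrow T^{2H+1}\frac\varrho2\|a\|^2.\label{vb}
\end{align}
Both sequences are bounded by $K\|a\|^2$.

For the cubes, put $N_k=h^{-H}\Delta^1_k$. Since $\sum_ka_k\Delta^1_k=\int Pa\,dB^1$, we have
\begin{equation}\label{vc}
n^{2H}\sum_ka_k\xi^*_k=-\frac{T^{2H}}4\int a\,dB^1+\frac{T^{2H}}4\int P^\perp a\,dB^1-\frac{T^{2H}}{12}h^H\sum_ka_k(N_k^3-3N_k).
\end{equation}
The first term on the right has variance at most $K\|a\|^2$. By Lemma~\ref{key}, the second has variance at most $Kh^{2H-1}\|a\|^2$. The covariance of $N_k^3-3N_k$ and $N_l^3-3N_l$ is $6(\E N_kN_l)^3\le K(1+|k-l|)^{6H-6}$. So the third term has variance at most
\[
K\|a\|^2\,n^{1-2H}\sum_{\ell=1}^n\ell^{6H-6}.
\]
The coefficient of $\|a\|^2$ here tends to $0$, because $\max(6H-5,0)<2H-1$.

Take $a=\mathbf 1_{[s,t]}$, so that $\|a\|^2=t-s$, and apply \eqref{kolm}. As $2H-\frac12<H+\frac12<2H$, we obtain the $L^p$ bound in all cases and the convergence in case (c). We also see that $Z^w_n(t)\to0$ in $L^2$ for the components declared to be zero in the definition of $Z$. These can be ignored from now on.

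In the next two steps, $F_n$ is a linear combination of values of the remaining components, and $v$ is the variance of the same combination for $Z$. We show that for every linear combination $G$ of variables $B^j_t$ with $j\ge1$,
\begin{equation}\label{mix}
\E e^{\ii(F_n+G)}\longrightarrow e^{-v/2}\,\E e^{\ii G}.
\end{equation}

\step{Step 2: Case {\rm(a)}.} Here $F_n=\sum_{1\le i<j\le m}\int a^{ij}dZ^{ij}_n$ with step functions $a^{ij}$. Different terms are uncorrelated, as one sees by changing the sign of one coordinate of $B$. Hence $\E F_n^2\to v$ by \eqref{va}. It remains to check the second hypothesis of Lemma~\ref{chaos} for a single term
\[
\int a\,dZ^{ij}_n=\vartheta_n\iint S\,dB^idB^j,\qquad S(u,s)=\frac12\sum_ka_k\sgn(s-u)\mathbf 1_{I_k\times I_k}(u,s).
\]
Regard $S$ as an integral operator. Then $\|S\|\le Kh$. Moreover $PSP=0$, because $\sgn(s-u)$ has integral zero over each square. Thus $S=SP^\perp+P^\perp SP$, and Lemma~\ref{key} yields
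\[
\|\cC^{1/2}S\,\cC^{1/2}\|\le2\,\|\cC^{1/2}\|\,\|S\|\,\|P^\perp\cC^{1/2}\|\le Kh^{H+\frac12}.
\]
Let $N=\sum_{l\ge1}\int f_l\,dB^l$ have variance $\sum_l\|\cC^{1/2}f_l\|^2=1$, where the $f_l$ are step functions. Such variables are dense in the unit sphere of the first chaos. By \eqref{iso2},
\[
\Big|\E\Big[N^2\int a\,dZ^{ij}_n\Big]\Big|=2\vartheta_n\,|\langle\cC f_i,S\,\cC f_j\rangle|\le K\vartheta_nh^{H+\frac12}\le Kn^{H-1}\to0 .
\]
Lemma~\ref{chaos} now gives \eqref{mix}.

\step{Step 3: Case {\rm(b)}.} By \eqref{xi}, $F_n=\vartheta_n\int f_n\,dB^1$ with $Pf_n=0$ and $\|f_n\|\le Kh$. For $G=\int g\,dB^1$, Lemma~\ref{key} gives
\[
|\E[F_nG]|=\vartheta_n|\langle f_n,P^\perp\cC g\rangle|\le K\vartheta_nh^{2H}\le Kn^{\frac12-H}\to0 .
\]
The pair $(F_n,G)$ is Gaussian and $\E F_n^2\to v$ by \eqref{vb}, so \eqref{mix} holds.

\step{Step 4: Conclusion.} The variables $e^{\ii G}$ span a dense subspace of $L^2(\sigma(B))$. So \eqref{mix} implies that $\E[e^{\ii F_n}\Xi]\to e^{-v/2}\,\E\Xi$ for every bounded $\sigma(B)$-measurable $\Xi$. By L\'evy's continuity theorem, this proves the joint convergence.
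\end{proof}

\section{The strong convergence}\label{strong}

We first insert the exact solution into the scheme. The defect is
\[
r_k=X_{t_{k+1}}-X_{t_k}-\tfrac12\big[V(X_{t_k})+V(X_{t_{k+1}})\big]\Delta_k=\sum_j\tau_k\big(V_j(X),B^j\big).
\]
Put $g_{ij}=\phi_{ji}$ and $g_*=\psi$; these functions are bounded and Lipschitz. Let $\nu=2\beta$, $1+\beta$, $3\beta$ in cases (a), (b), (c), respectively.

\begin{lemma}\label{local}
We have $\xi^w_k=O(h^\nu)$ for $w\in\cW$, and
\[
r_k=\sum_{w\in\cW}g_w(X_{t_k})\,\xi^w_k+O(h^{\nu+\beta}).
\]
In particular, $r_k=O(h^\nu)$.
\end{lemma}

\begin{proof}
All seminorms are taken on $I_k$. We have $[B^0]=h$ and $[B^j]=O(h^\beta)$, so the first claim follows from \eqref{tau} and $1+\beta<3\beta$. Put $b^i_t=B^i_t-B^i_{t_k}$ and $b^{li}_t=\int_{t_k}^tb^l\,dB^i$. Two applications of the chain rule give, for $t\in I_k$,
\[
V_j(X_t)=V_j(X_{t_k})+\sum_iL_iV_j(X_{t_k})\,b^i_t+\sum_{l,i}L_lL_iV_j(X_{t_k})\,b^{li}_t+R^j_t,
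\]
where
\[
R^j_t=\sum_{l,i}\int_{t_k}^t\int_{t_k}^s\big(L_lL_iV_j(X_u)-L_lL_iV_j(X_{t_k})\big)\,dB^l_u\,dB^i_s .
\]
Since $L_lL_iV_j$ is Lipschitz, \eqref{young2} gives $[R^j]=O(h^{3\beta})$. It also gives $[b^{li}]\le K[B^l][B^i]$.

Apply $\tau_k(\cdot,B^j)$ and sum over $j$. The constant term drops out. By antisymmetry, the first sum contributes $\sum_{i<j}\phi_{ji}(X_{t_k})\xi^{ij}_k$. In the second sum, the term $l=i=j=1$ contributes $\psi(X_{t_k})\xi^*_k$, because $b^{11}=\frac12(b^1)^2$ and
\[
\tau_k(b^{11},B^1)=\big(\tfrac16-\tfrac14\big)(\Delta^1_k)^3=\xi^*_k .
\]
By \eqref{tau}, the other terms of that sum are $O(h^{3\beta})$ in case (a). In case (b) each of them involves $B^0$ and is $O(h^{1+2\beta})$. In case (c) there are none. Finally, $\tau_k(R^j,B^j)=O(h^{4\beta})$ and $4\beta\ge\nu+\beta$.
\end{proof}

For a $\gamma$-H\"older path $z=(z^w)_{w\in\cW}$, define
\[
\cU(z)_t=\Lambda_t\sum_{w\in\cW}\int_0^t\Phi^w_s\,dz^w_s,\qquad\Phi^w_s=\Gamma_s\,g_w(X_s).
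\]
By Lemma~\ref{apriori}, $\|\Phi^w\|_\infty+\|\Phi^w\|_\beta=O(1)$. Since $\beta+\gamma>1$, \eqref{young} gives
\begin{equation}\label{Ubound}
\|\cU(z)\|_\infty+\|\cU(z)\|_\gamma=O(\|z\|_\gamma).
\end{equation}
Put $U^n=\cU(Z_n)$ and $M=1+\|U^n\|_\infty$. By Proposition~\ref{noise}, $M$ is bounded in every $L^p$, uniformly in $n$. Both theorems will follow from the next estimate, which is pathwise.

\begin{prop}\label{linear}
With $N=\lceil3/\delta\rceil$, we have
\[
\max_{0\le k\le n}\big|\vartheta_n(X_{t_k}-X^n_{t_k})-U^n_{t_k}\big|=O\big(n^{-\delta}M^{2N}\big).
\]
\end{prop}

\begin{proof}
Write $Y_k=X_{t_k}-X^n_{t_k}$, $y_k=\max_{l\le k}|Y_l|$ and $D_k=V(X_{t_k})-V(X^n_{t_k})$.

\step{Step 1: One time step.} By \eqref{cn} and the definition of $r_k$,
\begin{equation}\label{rec}
Y_{k+1}-Y_k=\tfrac12(D_k+D_{k+1})\Delta_k+r_k=O(h^\beta y_{k+1}+h^\nu).
\end{equation}
Put
\[
A_k=\sum_j\partial V_j(X_{t_k})\Delta^j_k=O(h^\beta),\qquad e_k=h^{2\beta}y_{k+1}+h^\beta y_{k+1}^2+h^{\nu+\beta}.
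\]
Taylor's formula and $X_{t_{k+1}}-X_{t_k}=O(h^\beta)$ give $D_l\Delta_k=A_kY_l+O(e_k)$ for $l=k$ and $l=k+1$. By \eqref{rec}, $A_kY_k=A_kY_{k+1}+O(e_k)$. Hence
\[
(\Id-A_k)Y_{k+1}=Y_k+r_k+O(e_k).
\]
On the other hand, \eqref{young} and the equation for $\Gamma$ give $\Gamma_{t_{k+1}}=\Gamma_{t_k}(\Id-A_k)+O(h^{2\beta})$. Therefore
\begin{equation}\label{tele}
\Gamma_{t_{k+1}}Y_{k+1}-\Gamma_{t_k}Y_k=\Gamma_{t_k}r_k+O(e_k)=\frac1{\vartheta_n}\sum_w\int_{I_k}\Phi^w\,dZ^w_n+O(e_k).
\end{equation}
The last equality uses Lemma~\ref{local}. Indeed, $\vartheta_n^{-1}\int_{I_k}\Phi^w\,dZ^w_n$ is $\xi^w_k$ times the mean of $\Phi^w$ on $I_k$, so it equals $\Phi^w_{t_k}\xi^w_k+O(h^{\nu+\beta})$.

\step{Step 2: Summation.} Put $v_k=1+\vartheta_ny_k$. Sum \eqref{tele} over the first $l$ steps and multiply by $\vartheta_n\Lambda_{t_l}$. For $l\le k$ this gives
\[
\vartheta_nY_l-U^n_{t_l}=O\Big(\big(h^{2\beta-1}+h^{\beta-1}\vartheta_n^{-1}+\vartheta_nh^{\nu+\beta-1}\big)v_k^2\Big).
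\]
Each of the three coefficients is at most $Kn^{-\delta}$. For the first, $2\beta-1-\delta=2H-\beta-\frac12>0$. For the second, $\vartheta_n\ge n^{2H-\frac12}$ and $2H+\beta-\frac32-\delta=4H-2\beta-1>0$. The third is a constant times $n^{-\delta}$, $n^{-\delta-(H-\beta)}$ or $n^{-\delta-(\beta-\frac12)}$ in cases (a), (b), (c). As $\beta<1$, it follows that also $h^\beta+\vartheta_nh^\nu\le Kn^{-\delta}$. Using \eqref{rec} once more, we find a positive random variable $\varepsilon=O(n^{-\delta})$ such that, for all $k$,
\begin{equation}\label{boot}
\max_{l\le k}|\vartheta_nY_l-U^n_{t_l}|\le\varepsilon v_k^2,\qquad v_{k+1}\le v_k+\varepsilon v_{k+1}.
\end{equation}
In particular, $v_k\le M+\varepsilon v_k^2$.

\step{Step 3: Induction.} Suppose first that $16\varepsilon M\le1$. We claim that $v_k\le2M$ for all $k$. This holds for $v_0=1$. If $v_k\le2M$, the second inequality in \eqref{boot} gives $v_{k+1}\le4M$, and then
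\[
v_{k+1}\le M+\varepsilon v_{k+1}^2\le M+16\varepsilon M^2\le2M .
\]
Suppose next that $16\varepsilon M>1$. Since $V$ is bounded, each step of the scheme has size $O(1)$, so $y_n=O(n)$. As $\vartheta_n\le n^2$, we get
\[
v_n=O(n^3)=O\big(n^3(16\varepsilon M)^N\big)=O(M^N).
\]
Thus $v_n=O(M^N)$ in both situations, and the first inequality in \eqref{boot} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition~\ref{linear} and H\"older's inequality, $\vartheta_n\max_k|Y_k|$ is bounded in every $L^p$. For $t\in I_k$,
\begin{align*}
X_t-X^n_t=Y_k&+\int_{t_k}^t\big(V(X_s)-V(X_{t_k})\big)dB_s\\
&+\Big(V(X_{t_k})-\tfrac12V(X^n_{t_k})-\tfrac12V(X^n_{t_{k+1}})\Big)(B_t-B_{t_k}).
\end{align*}
By \eqref{young2}, $[X]_{I_k}\le K(1+[X]_{I_k})[B]_{I_k}=O([B]_{I_k})$, so the integral is $O([B]_{I_k}^2)$. Since $|X^n_{t_{k+1}}-X^n_{t_k}|\le K|\Delta_k|$, the last term is at most $K(|Y_k|+[B]_{I_k})[B]_{I_k}$. Hence
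\[
X_t-X^n_t=O\big(|Y_k|+[B]_{I_k}^2\big).
\]
For $j\ge1$, $[B^j]_{I_k}$ has the law of $h^H\|B^j\|_{\beta,[0,1]}$, and $[B^0]_{I_k}=h$. So every $L^p$ norm of $[B]_{I_k}^2$ is at most $Kh^{2H}\le K/\vartheta_n$. H\"older's inequality finishes the proof.
\end{proof}

\section{Asymptotic error distribution}\label{asym}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are three steps.

\step{Step 1: The limit equation.} Put $U=\cU(Z)$. By the product rule,
\[
dU_t=\sum_j\partial V_j(X_t)U_t\,dB^j_t+\sum_wg_w(X_t)\,dZ^w_t,\qquad U_0=0 .
\]
Conversely, the product rule applied to $\Gamma U$ shows that $\cU(Z)$ is the only $\gamma$-H\"older solution. In the three cases this equation is \eqref{Ua}, \eqref{Ub} and \eqref{Uc}. The Young integrals against the Brownian motions are also It\^o integrals, in the filtration to which the whole path of $B$ is added at time $0$, because both are limits of left-point Riemann sums.

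\step{Step 2: Reduction to $U^n$.} By Propositions~\ref{linear} and~\ref{noise} and by \eqref{Ubound},
\begin{equation}\label{red}
\|\vartheta_n(\tilde X-\tilde X^n)-U^n\|_\infty\le\max_k|\vartheta_nY_k-U^n_{t_k}|+h^\gamma\|U^n\|_\gamma\longrightarrow0
\end{equation}
in every $L^p$. In case (c), $\|U^n-U\|_\infty=O(\|Z_n-Z\|_\gamma)$, which tends to $0$ in every $L^p$ by Proposition~\ref{noise}. This proves (ii).

\step{Step 3: Cases {\rm(a)} and {\rm(b)}.} The processes $B$, $\Lambda$ and $\Phi$ are $\sigma(B)$-measurable. By Proposition~\ref{noise}, the finite dimensional distributions of $(B,\Lambda,\Phi,Z_n)$ converge to those of $(B,\Lambda,\Phi,Z)$.

Choose $\beta'\in(1-\gamma,\beta)$ and $\gamma'\in(\gamma,\frac12)$. Let $E$ be the closure of the smooth paths in $C^{\beta'}\times C^\gamma$, where the first factor carries $(B,\Lambda,\Phi)$ and the second carries $Z_n$. The space $E$ is a separable Banach space, and bounded subsets of $C^\beta\times C^{\gamma'}$ are relatively compact in it. Lemma~\ref{apriori} and the bound on $\|Z_n\|_{\gamma'}$ therefore give tightness, so the convergence in law holds in $E$.

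Since $\beta'+\gamma>1$, \eqref{young} shows that $(\Lambda,\Phi,z)\mapsto\Lambda\sum_w\int_0^\cdot\Phi^w\,dz^w$ is continuous from these H\"older norms to the supremum norm. Hence $(U^n,B)\to(U,B)$ in law in $C([0,T];\R^{d+m+1})$. Together with \eqref{red}, this proves (i).
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{apriori}}\label{routine}

Let $\eta>0$ be a small constant depending only on $V$ and $\beta$. Divide $[0,T]$ into $J\le K(1+\|B\|_\beta^{1/\beta})$ equal intervals $I$ with $[B]_I\le\eta$. By \eqref{young2}, $[X]_I\le K\eta(1+[X]_I)$, so $[X]_I\le1$. If $s$ is the left endpoint of $I$, then \eqref{young2} also gives $[\Lambda]_I\le K\eta(|\Lambda_s|+[\Lambda]_I)$, so $[\Lambda]_I\le|\Lambda_s|$. Thus $|\Lambda|$ at most doubles on each interval. Adding the increments over the intervals, we get
\[
\|X\|_\infty+\|X\|_\beta\le KJ,\qquad\|\Lambda\|_\infty+\|\Lambda\|_\beta\le KJ2^J .
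\]
The same argument applies to $\Gamma$. \hfill$\Box$

\subsection{The constants $\kappa$ and $\varrho$}

In \cite{HLN} the constants are $\sum_\ell(Q(\ell)-R(\ell))$ and $\sum_\ell(\widetilde Q(\ell)-\widetilde R(\ell))$. We check that they agree with \eqref{const}.

The difference $Q(\ell)-R(\ell)$ is the integral defining $q(\ell)$, with $\sgn(s-v)$ replaced by $\mathbf 1_{\{v<s\}}=\frac12+\frac12\sgn(s-v)$. The contribution of the constant $\frac12$ changes sign under $(t,s)\leftrightarrow(u,v)$, so it vanishes. Hence $Q-R=q/2$. Similarly,
\[
\widetilde Q(\ell)-\widetilde R(\ell)=\int_0^1\!\int_\ell^{\ell+1}(2t-1)(s-\ell)\,c(t-s)\,ds\,dt
=\frac{\tilde q(\ell)}2+\frac12\int_0^1\!\int_\ell^{\ell+1}(2t-1)\,c(t-s)\,ds\,dt .
\]
The last term is summable in $\ell$, as in \eqref{decay}. The substitution $(t,s)\mapsto(1-t,1-s)$ shows that it is odd in $\ell$, so its sum is zero.

\subsection{An example for Remark \ref{rem}}\label{example}

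Let $d=m=1$, $x=1$ and $V_0\equiv0$, and take $V_1\in C^3_b$ with $V_1(y)=y$ on $[\frac14,4]$. We work on the event $\{\|B^1\|_\infty<\frac12\}$, which has positive probability. There $X_t=e^{B^1_t}$ and $V_1''(X_t)=0$. If the term $\partial V_1\partial V_1V_1$ is left out of \eqref{Uc}, the solution is $U\equiv0$ on this event.

However, for large $n$ the scheme has a unique solution, which stays in $[\frac14,4]$, and
\[
X^n_T=\prod_{k<n}\frac{1+\Delta^1_k/2}{1-\Delta^1_k/2}=\exp\Big(B^1_T+\frac1{12}\sum_{k<n}(\Delta^1_k)^3+O(n^{1-5\beta})\Big).
\]
By \eqref{vc}, $n^{2H}\sum_k(\Delta^1_k)^3\to3T^{2H}B^1_T$ in $L^2$. Also $5\beta-1>2H$. Therefore, in probability on this event,
\[
n^{2H}(X_T-X^n_T)\longrightarrow-\frac{T^{2H}}4B^1_T\,e^{B^1_T}.
\]
This limit is almost surely nonzero, and it is the value given by \eqref{Uc}.

\end{document}
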